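\documentclass[10pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[colorlinks,citecolor=blue,urlcolor=blue]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\Id}{\operatorname{Id}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\spec}{\operatorname{spec}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\ordereddist}{\operatorname{ordered-dist}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\sT}{{\mathsf{T}}}
\newcommand{\HS}{{\mathrm{HS}}}
\newcommand{\eps}{\varepsilon}
\newcommand{\hSigma}{\widehat{\Sigma}}
\newcommand{\oSigma}{\mathring{\Sigma}}
\newcommand{\hLambda}{\widehat{\Lambda}}
\newcommand{\hK}{\widehat{K}}
\newcommand{\hH}{\widehat{H}}
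\newcommand{\hl}{\widehat{\lambda}}
\newcommand{\hv}{\widehat{v}}
\newcommand{\hw}{\widehat{w}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\bF}{\mathbf{F}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cX}{\mathcal{X}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{assumption}[theorem]{Assumption}

\begin{document}
\title[Outliers in linear mixed models]{A short proof of the outlier limits for
principal components in linear mixed models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Fan, Sun, and Wang determined the first-order limits of the outlier eigenvalues
and eigenvectors of variance component estimators in high-dimensional linear
mixed models with arbitrary noise covariances. We give a short proof of their
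theorems that uses no free probability. The resolvent is computed only far from
the real axis, by one Gaussian integration by parts. Everything needed near the
real axis comes from a $q$-fold enlargement of the model that has the same
fixed-point equations. We compare this enlargement with $q$ independent copies
of the model, using a cyclic symmetry and the Poincar\'e inequality.
\end{abstract}

\maketitle

\section{Introduction}

The leading eigenvalues and eigenvectors of a sample covariance matrix are
biased when the dimension is of the same order as the sample size. For
independent samples from a spiked model, the first-order form of this bias is
classical \cite{BBP05,BS06,Pau07}. Multivariate mixed-effects models pose a
harder problem. The samples are dependent, several covariance matrices
contribute to the data, and each is estimated by a quadratic form $Y^\sT BY$ in
which $B$ is typically indefinite. The bulk spectrum of such an estimator was
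found in \cite{FJ19}. Its outliers were described in \cite{FJS18} for isotropic
noise, and by Fan, Sun, and Wang \cite{FSW21} for arbitrary noise covariances.

This paper gives a short proof of the main results of \cite{FSW21}, in their full
generality. They are stated in Section~\ref{sec:results} as Theorems
\ref{thm:outliers} and \ref{thm:eigenvectors}. We also prove the result on which
they rest, that the noise alone produces no outliers (Theorem~\ref{thm:stick}).
Beyond textbook facts, we quote only the existence and uniqueness statement that
defines the bulk law.

The original proof has three substantial parts. The first is a strong asymptotic
freeness theorem, which extends \cite{HT05,Sch05,Mal12} and requires the $1/n$
correction to a Stieltjes transform to be identified. The second is a resolvent
approximation based on the combinatorics of Haar orthogonal matrices. The third
is a calculation with operator-valued free cumulants. We need none of them, and
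we do not reprove the general free probability theorems of \cite{FSW21}. Our main
device is the \emph{amplification} of the model, in which each deterministic
matrix is tensored with $\Id_q$. This leaves the fixed-point equations
unchanged. The argument has four steps.
\begin{enumerate}
\item When $\Im z$ is large the fixed-point equations are contractive, and one
integration by parts identifies the resolvent (Lemma~\ref{lem:far}).
\item Letting $q\to\infty$ at fixed $n$ exhibits their solution as the Stieltjes
transform of a matrix-valued measure carried by the bulk. This supplies all the
analytic properties that we need (Proposition~\ref{prop:measure}).
\item In a gap of the bulk, the amplification has $o(q)$ eigenvalues on average.
A comparison with $q$ independent copies (Theorem~\ref{thm:compare}) then shows
that the original model has none.
\item The signal enters through one symmetric matrix of bounded size. Its
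singular points are the outlier eigenvalues, its kernel gives the eigenvector
projections, and its derivative gives their normalization
(Lemma~\ref{lem:master}).
\end{enumerate}
In particular, we never study the stability of the fixed-point equations near
the real axis.

The closest earlier work to step (3) is that of Bandeira, Boedihardjo, and van
Handel \cite{BBvH23}. From it we take the plan of interpolating between
independent copies and a larger Gaussian model, following a high moment of the
resolvent, and finishing by concentration. Their theorem covers general Gaussian
matrices, and Theorem~\ref{thm:stick} could be derived from it after linearizing
and identifying the free model; see \cite{BCSvH24} for applications to spiked
matrices. Its proof controls the interpolation through a matrix alignment
parameter. For the covariances that arise here, we replace that analysis by an
expansion in roots of unity and the Poincar\'e inequality, which takes about a
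page. Other routes to strong convergence are the interpolation of \cite{CGP22}
and the polynomial method of \cite{CGVvH24}. The remaining techniques are
familiar. Integration by parts is combined with the Poincar\'e inequality as in
\cite{HT05}, and a similar method is applied off the real axis to a related
covariance model in \cite{Dei26}. The block linearization is of the kind used in
\cite{KY17}, and the determinant method of step (4) is that of \cite{BGN11},
which \cite{FSW21} also follows.

\section{Results for the linear mixed model}\label{sec:results}

We use the notation of \cite{FSW21}. The data and the estimator are
\[
Y=X\beta+U_1\alpha_1+\cdots+U_k\alpha_k\in\R^{n\times p},\qquad
\hSigma=Y^\sT BY.
\]
The matrices $X$, $\beta$, $U_r\in\R^{n\times n_r}$, and $B$ are deterministic,
and $B$ is symmetric with $BX=0$. The random effects are the rows of
$\alpha_r\in\R^{n_r\times p}$.

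\subsection{Assumptions on the model}

\begin{assumption}\label{as:effects}
Row $i$ of $\alpha_r$ equals
$\sum_{j=1}^{\ell_r}\xi^{(r)}_{ij}\gamma^{(r)}_j+\eps^{(r)}_i$, where the
$\gamma^{(r)}_j\in\R^p$ are deterministic. The scalars $\xi^{(r)}_{ij}$ and the
vectors $\eps^{(r)}_i\sim\mathcal N(0,\oSigma_r)$ are mutually independent. Each
$\xi^{(r)}_{ij}$ has mean $0$, variance $1$, and eighth moment bounded by a
constant.
\end{assumption}

All moments of $\xi^{(r)}_{ij}$ are assumed bounded in \cite{FSW21}; eight will
suffice here. Let $\Gamma_r\in\R^{\ell_r\times p}$ have rows $\gamma^{(r)}_j$, and
stack $\Gamma_1,\ldots,\Gamma_k$ into $\Gamma\in\R^{\ell_+\times p}$, where
$\ell_+=\sum_r\ell_r$.

\begin{assumption}\label{as:growth}
The number $k$ is fixed and $n\to\infty$. For constants $C,c>0$ and all $r$, the
ratios $p/n$ and $n_r/n$ lie in $(c,C)$, and each of $\|U_r\|$, $n\|B\|$,
$\|\Gamma_r\|$, $\|\oSigma_r\|$, $\ell_r$ is less than $C$.
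\end{assumption}

Both assumptions are in force throughout. The letters $C,c$ denote positive
constants that depend only on $k$ and on the constants in these assumptions,
unless stated otherwise.

\subsection{The bulk law}

Put $n_+=\sum_r n_r$. Let $F\in\R^{n_+\times n_+}$ have blocks
$F_{rs}=\sqrt{n_rn_s}\,U_r^\sT BU_s$, so that $\|F\|\le C$, and let $\Pi_r$ be the
coordinate projection onto the $r$th block of $\R^{n_+}$. For $\ba,\bb\in\C^k$ write
\[
\diag_n(\ba)=\sum_r a_r\Pi_r,\qquad \bb\cdot\oSigma=\sum_r b_r\oSigma_r,\qquad
\diag_\ell(\bb)=\diag(b_1\Id_{\ell_1},\ldots,b_k\Id_{\ell_k}).
\]
The objects in the main theorems are defined by the following deterministic fact.

\begin{theorem}[\cite{FJ19}]\label{thm:bulk}
For each $z\in\C^+$, the system
\begin{equation}\label{eq:fixed}
a_r=-n_r^{-1}\Tr\big[(z\Id+\bb\cdot\oSigma)^{-1}\oSigma_r\big],\qquad
b_r=-n_r^{-1}\Tr\big[\Pi_r(\Id+F\diag_n(\ba))^{-1}F\big]
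\end{equation}
has exactly one solution with $a_r\in\C^+\cup\{0\}$ and $\Im b_r\ge0$ for all $r$.
There is a probability measure $\mu_0$ on $\R$ such that
$\int(x-z)^{-1}d\mu_0(x)=-p^{-1}\Tr(z\Id+\bb\cdot\oSigma)^{-1}$.
\end{theorem}

The measure $\mu_0$ depends on $n$ and need not converge. We write
$\supp(\mu_0)_\delta$ for the open $\delta$-neighborhood of its support in $\R$.

\subsection{Confinement of the noise eigenvalues}

Let $W$ be the matrix obtained from $\hSigma$ by setting $\Gamma=0$.

\begin{theorem}\label{thm:stick}
Let $\delta>0$. With probability one,
$\spec(W)\subset\supp(\mu_0)_\delta$ for all large $n$.
\end{theorem}

\subsection{Signal eigenvalues and eigenvectors}

Proposition~\ref{prop:measure} will show that $\bb=\bb(z)$ extends analytically to
$\C\setminus\supp(\mu_0)$, and that $z\Id+\bb\cdot\oSigma$ is invertible there. On
this domain define
\[
T(z)=\Id+\Gamma(z\Id+\bb\cdot\oSigma)^{-1}\Gamma^\sT\diag_\ell(\bb).
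\]
Let $\Lambda_0$ be the multiset of zeros of $\det T$ in $\R\setminus\supp(\mu_0)$,
counted with analytic multiplicity. For finite multisets of real numbers,
$\ordereddist$ denotes the largest difference between their corresponding order
statistics. It is $\infty$ if their sizes differ, and $0$ if both are empty.

\begin{theorem}\label{thm:outliers}
Let $\delta>0$. With probability one, there are multisets
$\Lambda_\delta\subseteq\Lambda_0$ and $\hLambda_\delta\subseteq\spec(\hSigma)$,
containing every element of $\Lambda_0$ and of $\spec(\hSigma)$, respectively, that
lies outside $\supp(\mu_0)_\delta$, for which
$\ordereddist(\Lambda_\delta,\hLambda_\delta)\to0$ as $n\to\infty$.
\end{theorem}

\begin{theorem}\label{thm:eigenvectors}
Let $\delta>0$, and let $\lambda\in\Lambda_0$ have multiplicity one and distance
greater than $\delta$ from $\supp(\mu_0)$ and from the rest of $\Lambda_0$. Then
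$\ker T(\lambda)$ is spanned by a real unit vector $u$, and
\[
\alpha=u^\sT\Big(-\diag_\ell(\bb)\,\Gamma\,
\partial_\lambda\big[(\lambda\Id+\bb\cdot\oSigma)^{-1}\big]\,\Gamma^\sT
\diag_\ell(\bb)+\diag_\ell(\bb')\Big)u
\]
is positive, where $\bb$ and $\bb'$ are evaluated at $\lambda$. Let $\hv$ be a unit
eigenvector for the eigenvalue $\hl$ of $\hSigma$ nearest to $\lambda$. With
probability one, for a suitable choice of the sign of $\hv$,
\[
\Gamma\hv-\alpha^{-1/2}u\to0.
\]
\end{theorem}

\section{Gaussian matrix results}\label{sec:gaussian}

This section does not refer to the mixed model. Let $Z\in\R^{m\times p}$ be a
centered Gaussian matrix with
\begin{equation}\label{eq:cov}
\E[Z_{is}Z_{jt}]=\sum_{r=1}^k n_r^{-1}(P_r)_{ij}(\oSigma_r)_{st}.
\end{equation}
We assume that $P_r$ and $\oSigma_r$ are positive semidefinite with norm at most
$C$, that $m,p\le Cn$, and that $n_r\ge cn$.

\subsection{Standard facts}

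Set $N=p+m$ and $\cI=\{\pm1,\ldots,\pm k\}$. For $r=1,\ldots,k$ put $n_{-r}=n_r$, and
define the $N\times N$ matrices
\[
\bZ=\begin{pmatrix}0&Z^\sT\\ Z&0\end{pmatrix},\qquad
D_r=\begin{pmatrix}\oSigma_r&0\\0&0\end{pmatrix},\qquad
D_{-r}=\begin{pmatrix}0&0\\0&P_r\end{pmatrix}.
\]
By \eqref{eq:cov},
$\E[\bZ_{ab}\bZ_{cd}]=\sum_{r\in\cI}n_r^{-1}
[(D_r)_{ad}(D_{-r})_{bc}+(D_r)_{ac}(D_{-r})_{bd}]$. Hence, for deterministic
$\phi=\phi^\sT\in\C^{N\times N}$,
\begin{equation}\label{eq:wick}
\E[\bZ\phi\bZ]=\cS(\phi)+\sum_{r\in\cI}n_r^{-1}D_r\phi D_{-r},\qquad
\cS(\phi):=\sum_{r\in\cI}n_r^{-1}\Tr(D_{-r}\phi)\,D_r.
\end{equation}

In law, $Z=\sum_r n_r^{-1/2}P_r^{1/2}G_r\oSigma_r^{1/2}$, where the $G_r$ are
independent matrices with i.i.d.\ standard Gaussian entries. So $\bZ$ is the image
of a standard Gaussian vector under a linear map of norm at most $Cn^{-1/2}$, when
matrices carry the Hilbert--Schmidt norm. This has two consequences
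\cite[Chapters 3 and 10]{BLM13}. First, if $\varphi$ is smooth and grows at most
polynomially together with its gradient, then
\begin{equation}\label{eq:poincare}
\E|\varphi(\bZ)-\E\varphi(\bZ)|^s\le Cn^{-s/2}\,\E\|\nabla\varphi(\bZ)\|_\HS^s,
\qquad s=2,4.
\end{equation}
The case $s=2$ is the Poincar\'e inequality. The case $s=4$ follows by applying it
to $(\varphi-\E\varphi)^2$ and using Cauchy--Schwarz. Second, if $\varphi$ is real
and $1$-Lipschitz, then
\begin{equation}\label{eq:conc}
\P\big[|\varphi(\bZ)-\operatorname{median}\varphi(\bZ)|\ge t\big]\le2e^{-cnt^2}.
\end{equation}
Since $\E\|G_r\|\le\sqrt m+\sqrt p$, it follows that each moment of $\|Z\|$ is
bounded, and that for a constant $C_1$,
\begin{equation}\label{eq:norm}
\P[\|Z\|>C_1]\le2e^{-cn}.
\end{equation}

\subsection{Comparison with an amplification}

For an integer $q\ge1$, the \emph{amplification} of $Z$ is the block matrix
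\[
Z^{(q)}=q^{-1/2}\,(Z^{ab})_{a,b=1}^q,
\]
where the $Z^{ab}$ are independent copies of $Z$. It has the form \eqref{eq:cov} with
$qn_r$, $\Id_q\otimes P_r$, $\Id_q\otimes\oSigma_r$ in place of $n_r$, $P_r$,
$\oSigma_r$. Thus \eqref{eq:wick}--\eqref{eq:norm} apply to it with the same
constants and with $qn$ in place of $n$. We order the coordinates so that
$\bZ^{(q)}$ acts on $\R^q\otimes\R^N$, and then $D_r$ is replaced by
$\Id_q\otimes D_r$.

The next result says that amplification cannot greatly reduce the expected number
of small eigenvalues per copy. It is proved in Appendix~\ref{app:compare}.

\begin{theorem}\label{thm:compare}
Let $A\in\R^{N\times N}$ be deterministic and symmetric, let $\eta\ge n^{-1/2}$, and
set
\[
f(x)=(1+x^2/\eta^2)^{-3},\qquad
\Phi_q=q^{-1}\,\E\Tr f\big(\Id_q\otimes A+\bZ^{(q)}\big).
\]
For a constant $C$ that does not depend on $A$, $\eta$, or $q$,
\[
\Phi_1\le C\Big(\Phi_q+\frac1{n\eta^4}\Big).
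\]
\end{theorem}

\section{Proofs for the linear mixed model}\label{sec:proofs}

\subsection{Linearization}

Let $\widetilde Z\in\R^{n_+\times p}$ have rows $n_r^{-1/2}\eps^{(r)}_i$, and let
$\Xi\in\R^{n_+\times\ell_+}$ be block diagonal with blocks
$n_r^{-1/2}(\xi^{(r)}_{ij})_{i,j}$. Since $BX=0$, we have
$\hSigma=(\widetilde Z+\Xi\Gamma)^\sT F(\widetilde Z+\Xi\Gamma)$. Write
$F=QF_0Q^\sT$, where $Q$ has $m=\operatorname{rank}F$ orthonormal columns and $F_0$
is symmetric and invertible. No bound on $\|F_0^{-1}\|$ will be needed. The matrix
$Z=Q^\sT\widetilde Z$ satisfies \eqref{eq:cov} with $P_r=Q^\sT\Pi_rQ$, and
\[
W=Z^\sT F_0Z,\qquad \hSigma=(Z+Q^\sT\Xi\Gamma)^\sT F_0(Z+Q^\sT\Xi\Gamma).
\]

Set $J=\diag(\Id_p,0)$, $\bF=\diag(0,F_0)$, and $A(z)=-\diag(z\Id_p,F_0^{-1})$. The
linearization of $W$ is
\begin{equation}\label{eq:factor}
H(z)=A(z)+\bZ=L^\sT\begin{pmatrix}W-z\Id&0\\0&-F_0^{-1}\end{pmatrix}L,\qquad
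L=\begin{pmatrix}\Id&0\\-F_0Z&\Id\end{pmatrix}.
\end{equation}
Let $(v_j)$ be an orthonormal eigenbasis of $W$, with eigenvalues $\lambda_j$, and
put $y_j=L^{-1}(v_j,0)=(v_j,F_0Zv_j)$. Inverting \eqref{eq:factor} gives
\begin{equation}\label{eq:G}
G(z):=H(z)^{-1}=\sum_j\frac{y_jy_j^\sT}{\lambda_j-z}-\bF,\qquad
\|G(z)\|\le C(1+\|Z\|^2)\Big(1+\frac1{\dist(z,\spec W)}\Big).
\end{equation}
The upper left block of $G(z)$ is $(W-z\Id)^{-1}$.

For $z\in\C^+$, define $M(z)=\diag(M_1,M_2)$ by
\[
M_1=-(z\Id+\bb\cdot\oSigma)^{-1},\qquad
M_2=-\Big(F_0^{-1}+\sum_ra_rP_r\Big)^{-1}.
\]
The matrix inverted in $M_2$ is invertible exactly when $\Id+F\diag_n(\ba)$ is, and
then $QM_2Q^\sT=-(\Id+F\diag_n(\ba))^{-1}F$. So \eqref{eq:fixed} is equivalent to
\begin{equation}\label{eq:dyson}
a_r=n_r^{-1}\Tr D_rM,\qquad b_r=n_r^{-1}\Tr D_{-r}M,\qquad
\big(A(z)-\cS(M)\big)M=\Id.
\end{equation}

Define $W^{(q)}$, $H^{(q)}$, $G^{(q)}$ in the same way from $Z^{(q)}$ and
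$\Id_q\otimes F_0$. Amplification multiplies both the traces and the numbers $n_r$
in \eqref{eq:dyson} by $q$. Therefore $\Id_q\otimes M$ solves the amplified
equation, with the same $a_r$ and $b_r$.

\subsection{The deterministic equivalent}

\begin{lemma}\label{lem:far}
There is a constant $C_0\ge1$ such that, for $\Im z\ge C_0$, all $q\ge1$, and all
deterministic unit vectors $u,v\in\R^N$,
\[
\big\|\E G^{(q)}(z)-\Id_q\otimes M(z)\big\|\le\frac C{qn},\qquad
\E\big|u^\sT(G(z)-M(z))v\big|^4\le\frac C{n^2}.
\]
\end{lemma}

\begin{proof}
The amplified model satisfies the same hypotheses with $qn$ in place of $n$, so we
may take $q=1$. Since $\Im b_r\ge0$, we have $\|M_1\|\le1/\Im z$, and hence
$|a_r|\le C/\Im z$. For $C_0$ large this gives $\|M_2\|\le2\|F\|$. By \eqref{eq:G},
each moment of $\|G\|$ is bounded. The derivative of $G$ in a direction $E$ is
$-GEG$, so \eqref{eq:poincare} yields, for deterministic $D$,
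\begin{equation}\label{eq:fluct}
\E\big|\Tr D(G-\E G)\big|^4\le Cn^{-2}\|D\|_\HS^4.
\end{equation}
Taking $D=D_r$ shows that $\E\|\cS(G-\E G)\|^4\le Cn^{-4}$. Let $\bZ'$ be an
independent copy of $\bZ$. Gaussian integration by parts and \eqref{eq:wick} give
\[
\E[\bZ G]=-\E[\bZ'G\bZ'G]=-\cS(\E G)\,\E G+O(1/n),
\]
with the error measured in operator norm. By \eqref{eq:dyson} we have
$G-M=-M(\bZ+\cS(M))G$. Thus $\Delta=\E G-M$ satisfies
\[
\Delta=M\,\cS(\Delta)\,\E G+O(1/n).
\]
Because $Z$ and $-Z$ have the same law, $\E G$ is block diagonal, and so
$\Delta=\diag(\Delta_1,\Delta_2)$. The upper block of $\cS(\Delta)$ depends only on
$\Delta_2$, and the lower block only on $\Delta_1$. The upper blocks of $M$ and $\E G$
have norm at most $1/\Im z$. Hence
\[
\|\Delta_1\|\le C(\Im z)^{-2}\|\Delta_2\|+C/n,\qquad
\|\Delta_2\|\le C\|\Delta_1\|+C/n.
\]
Enlarging $C_0$ gives $\|\Delta\|\le C/n$. The second claim now follows from
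\eqref{eq:fluct} with $D=vu^\sT$.
\end{proof}

Let $\cE_q$ be the event $\|Z^{(q)}\|\le C_1$. Let $\rho_q$ be the measure for which
$q\rho_q(I)$ is the expectation of $\mathbf 1_{\cE_q}$ times the number of
eigenvalues of $W^{(q)}$ in $I$.

\begin{proposition}\label{prop:measure}
Fix $n$. Then $\rho_q\to p\mu_0$ weakly as $q\to\infty$, and
$\supp(\mu_0)\subset[-C,C]$. There is a measure $\nu$ on $\supp(\mu_0)$, with values
in the real positive semidefinite matrices and with $\|\nu(\R)\|\le C$, such that
\begin{equation}\label{eq:rep}
M(z)=\int\frac{d\nu(x)}{x-z}-\bF\qquad(z\in\C^+).
\end{equation}
This formula extends $M$, $\ba$, $\bb$ analytically to $\C\setminus\supp(\mu_0)$. On
that domain $M$ is block diagonal, \eqref{eq:dyson} holds, and
\begin{equation}\label{eq:Mbound}
\|M(z)+\bF\|\le C/\dist(z,\supp(\mu_0)).
\end{equation}
At real points of the domain, $M$ is real and $M'\succeq0$, so that $b_r'\ge0$.
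\end{proposition}

\begin{proof}
For a matrix on $\R^q\otimes\R^N$, let $\tr_q$ denote the average of its $q$
diagonal $N\times N$ blocks. With $\lambda_j$ and $y_j$ taken from \eqref{eq:G} for
$G^{(q)}$, put
\[
\nu_q=\E\Big[\mathbf 1_{\cE_q}\sum_j\tr_q(y_jy_j^\sT)\,\delta_{\lambda_j}\Big].
\]
On $\cE_q$ we have $|\lambda_j|\le C$ and $\sum_jy_jy_j^\sT\preceq C\Id$. So $\nu_q$ is
carried by $[-C,C]$, and
\[
\|\nu_q(\R)\|\le C,\qquad \Tr(J\nu_q)=\rho_q,\qquad \Tr\nu_q\le C\rho_q.
\]
For $\Im z\ge C_0$, Lemma~\ref{lem:far}, \eqref{eq:G}, and \eqref{eq:norm} give
$\int(x-z)^{-1}d\nu_q(x)\to M(z)+\bF$. The measures $\nu_q$ therefore have a single
weak limit point $\nu$, and \eqref{eq:rep} holds for $\Im z\ge C_0$. The Stieltjes
transform of $\Tr(J\nu)$ there is $\Tr M_1(z)$, so $\Tr(J\nu)=p\mu_0$. Passing to the
limit in the last inequality gives $\Tr\nu\le Cp\mu_0$, so $\nu$ is carried by
$\supp(\mu_0)$.

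Let $\widetilde M(z)$ be the right side of \eqref{eq:rep}, and define
$\tilde a_r,\tilde b_r$ from it by the traces in \eqref{eq:dyson}. By the identity
theorem, $\widetilde M$ is block diagonal and satisfies \eqref{eq:dyson} on the
connected set $\C\setminus\supp(\mu_0)$. Each $\tilde a_r$ is the Stieltjes transform
of a nonnegative measure, and each $\tilde b_r$ is such a transform plus a real
constant. By the uniqueness in Theorem~\ref{thm:bulk}, $\widetilde M=M$ on $\C^+$. The
remaining claims are immediate from \eqref{eq:rep}.
\end{proof}

\subsection{Noise eigenvalues}

\begin{proof}[Proof of Theorem \ref{thm:stick}]
In this proof constants may depend on $\delta$. Fix a real $x$ outside
$\supp(\mu_0)_\delta$, and let $I=[x-\delta/2,x+\delta/2]$. We apply
Theorem~\ref{thm:compare} with $A=A(x)$ and $\eta=n^{-1/5}$, so that
$\Phi_q=q^{-1}\E\Tr f(H^{(q)}(x))$.

Consider the factorization \eqref{eq:factor} of $H^{(q)}(x)$. On $\cE_q$ we have
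$\|L^{-1}\|\le C$, so each ordered singular value of $H^{(q)}(x)$ is at least a
constant times that of the middle factor. The singular values of $F_0^{-1}$ are
bounded below. Hence, for some $c>0$, the number of eigenvalues of $H^{(q)}(x)$ in
$(-c,c)$ is at most the number of eigenvalues of $W^{(q)}$ in $I$. Since $f\le1$
everywhere and $f\le(\eta/c)^6$ outside $(-c,c)$,
\[
\Phi_q\le\rho_q(I)+N(\eta/c)^6+N\,\P[\cE_q^{\mathrm c}].
\]
Let $q\to\infty$ with $n$ fixed. The first term vanishes by
Proposition~\ref{prop:measure}, and the last by \eqref{eq:norm}. So
Theorem~\ref{thm:compare} gives
\[
\E\Tr f(H(x))\le C\Big(n\eta^6+\frac1{n\eta^4}\Big)\le Cn^{-1/5}.
\]

Let $s(x)$ be the least singular value of $H(x)$. If $s(x)\le\eta$, then
$\Tr f(H(x))\ge1/8$. Thus $\P[s(x)\le\eta]<1/2$ for large $n$, uniformly in $x$, and
the median of $s(x)$ is at least $\eta$. As $s(x)$ is $1$-Lipschitz in $\bZ$,
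\eqref{eq:conc} yields
\[
\P[s(x)\le\eta/2]\le2e^{-cn^{3/5}}.
\]
The function $s$ is also $1$-Lipschitz in $x$, and it vanishes on $\spec(W)$. On
$\cE_1$ this spectrum lies in $[-C,C]$. A union bound over an $(\eta/2)$-net of
$[-C,C]\setminus\supp(\mu_0)_\delta$ shows that
$\P[\spec(W)\not\subset\supp(\mu_0)_\delta]\le Cn^{1/5}e^{-cn^{3/5}}$. The
Borel--Cantelli lemma completes the proof.
\end{proof}

\subsection{The master matrix}

The linearization of $\hSigma$ is $\hH(z)=H(z)+V\Theta V^\sT$, where
\[
V=\begin{pmatrix}\Gamma^\sT&0\\0&Q^\sT\Xi\end{pmatrix},\qquad
\Theta=\begin{pmatrix}0&\Id_{\ell_+}\\\Id_{\ell_+}&0\end{pmatrix}.
\]
Abbreviate $D_\bb=\diag_\ell(\bb(z))$, and define the symmetric
$2\ell_+\times2\ell_+$ matrices
\[
\hK(z)=\Theta+V^\sT G(z)V,\qquad
K(z)=\begin{pmatrix}\Gamma M_1(z)\Gamma^\sT&\Id\\\Id&D_\bb\end{pmatrix}.
\]
They are analytic off $\spec(W)$ and off $\supp(\mu_0)$, respectively. The first
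lemma is deterministic.

\begin{lemma}\label{lem:master}
\begin{enumerate}
\item[(a)] We have $\det\hK(z)=(-1)^{\ell_+}\det(\hSigma-z\Id)/\det(W-z\Id)$ and
$\det K(z)=(-1)^{\ell_+}\det T(z)$. All zeros of $\det K$ are real, and
$|\det K(z)|\ge2^{-\ell_+}$ for $|z|\ge C$.
\item[(b)] Let $\hv$ be a real unit eigenvector of $\hSigma$ with eigenvalue
$\hl\notin\spec(W)$. There is a real vector $\hw$, with second half $\Gamma\hv$ and
with $\|\hw\|\le C(1+\|Z\|+\|\Xi\|)^2$, such that
\[
\hK(\hl)\hw=0,\qquad \hw^\sT\hK'(\hl)\hw=1.
\]
\item[(c)] Let $\lambda\in\Lambda_0$, let $u\in\ker T(\lambda)$ be a real unit
vector, and put $w=(-D_\bb u,u)$. With $\alpha$ as in
Theorem~\ref{thm:eigenvectors},
\[
K(\lambda)w=0,\qquad w^\sT K'(\lambda)w=\alpha>0.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(a) By \eqref{eq:factor} and its analogue for $\hH$, the ratio of characteristic
polynomials equals
$\det\hH/\det H=\det(\Id+\Theta V^\sT GV)=\det\Theta\,\det\hK$. The second identity
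follows from
\begin{equation}\label{eq:KT}
K\begin{pmatrix}-D_\bb&\Id\\\Id&0\end{pmatrix}
=\begin{pmatrix}T&\Gamma M_1\Gamma^\sT\\0&\Id\end{pmatrix}.
\end{equation}
Next,
$\det T\cdot\det(z\Id+\bb\cdot\oSigma)
=\det(z\Id+\bb\cdot\oSigma+\Gamma^\sT D_\bb\Gamma)$. For nonreal $z$ the last matrix
has a definite imaginary part, so it is invertible. Finally, \eqref{eq:Mbound} gives
$\|T(z)-\Id\|\le1/2$ for $|z|\ge C$.

(b) The vector $y=(\hv,F_0(Z+Q^\sT\Xi\Gamma)\hv)$ satisfies $\hH(\hl)y=0$. Put
$\hw=\Theta V^\sT y$, which has the stated second half and norm bound. Then
$y=-G(\hl)V\hw$, so $\hK(\hl)\hw=V^\sT y-V^\sT y=0$. Since $G'=GJG$, we get
$\hw^\sT\hK'(\hl)\hw=y^\sT Jy=1$.

(c) The first identity follows from \eqref{eq:KT}, and the second from
$K'=\diag(\Gamma M_1'\Gamma^\sT,\diag_\ell(\bb'))$. As $b_r'\ge0$, we have
$M_1'=M_1(\Id+\bb'\cdot\oSigma)M_1\succeq M_1^2$, and so
$\alpha\ge\|M_1\Gamma^\sT D_\bb u\|^2$. This is positive because
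$\Gamma M_1\Gamma^\sT D_\bb u=u$.
\end{proof}

\begin{lemma}\label{lem:limit}
The following holds with probability one. For large $n$, $\|Z\|+\|\Xi\|\le C$. Every
subsequence of $n$ has a further subsequence along which
\begin{itemize}
\item $\ell_+$ is constant, and $\supp(\mu_0)$ converges in Hausdorff distance to a
compact set $S\subset\R$;
\item each compact subset of $\C\setminus S$ is eventually disjoint from $\spec(W)$;
\item $K$ and $\hK$ converge locally uniformly on $\C\setminus S$ to the same
analytic function $K_*$, and $\det K_*\not\equiv0$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $\xi$ be a vector of independent real variables with mean $0$, variance $1$, and
bounded eighth moments. For any deterministic complex matrix $R$,
\begin{equation}\label{eq:quad}
\E|\xi^\sT R\xi-\Tr R|^4\le C\|R\|_\HS^4
\end{equation}
by \cite[Lemma B.26]{BS10}. If $\|R_0\|\le C$, then each entry of $\Xi^\sT R_0\Xi$ is
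such a form in the variables $\xi^{(r)}_{ij}$, with $\|R\|_\HS\le Cn^{-1/2}$. Taking
$R_0=\Id$ shows that $\Xi^\sT\Xi-\Id\to0$ almost surely. Together with
\eqref{eq:norm}, this proves the norm bound.

Fix $z$ with $\Im z\ge C_0$, and write
\[
\hK-K=V^\sT(G-M)V+\diag\big(0,\ \Xi^\sT QM_2Q^\sT\Xi-D_\bb\big).
\]
The matrix $V$ is independent of $G$, and $\E\|V\|^8\le C$. By Lemma~\ref{lem:far},
applied conditionally on $V$, each entry of the first term has fourth moment at most
$Cn^{-2}$. The second term is centered by \eqref{eq:dyson}, so the same bound holds
for it by \eqref{eq:quad}. Hence, almost surely, $\hK(z_j)-K(z_j)\to0$ at each of the
points $z_j=i(C_0+1/j)$, $j\ge1$.

Fix an outcome for which these statements hold, and for which
Theorem~\ref{thm:stick} holds for all rational $\delta>0$. The sets $\supp(\mu_0)$
are uniformly bounded, so we may pass to a subsequence with the first two listed
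properties. By \eqref{eq:G} and \eqref{eq:Mbound}, $\hK$ and $K$ are eventually
uniformly bounded on each compact subset of $\C\setminus S$. Montel's theorem gives
a further subsequence along which both converge locally uniformly. The limits agree
at every $z_j$, and therefore on the connected set $\C\setminus S$. By
Lemma~\ref{lem:master}(a), $\det K_*(z)\ne0$ for large $|z|$.
\end{proof}

\subsection{Outlier eigenvalues and eigenvectors}

Fix an outcome for which Lemma~\ref{lem:limit} holds. Each theorem asserts that a
numerical sequence tends to zero. In Theorem~\ref{thm:outliers} it is the infimum of
$\ordereddist(\Lambda_\delta,\hLambda_\delta)$ over admissible pairs, and in
Theorem~\ref{thm:eigenvectors} it is $\min_\pm\|\Gamma\hv\pm\alpha^{-1/2}u\|$. It is
enough to show that every subsequence has a further subsequence along which this
happens. So we may assume that the three properties in Lemma~\ref{lem:limit} hold.
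By Lemma~\ref{lem:master}(a), in any compact subset of $\C\setminus S$ and for large
$n$, the zeros of $\det K$ are the elements of $\Lambda_0$, and the zeros of
$\det\hK$ are the eigenvalues of $\hSigma$, with multiplicity in both cases.

\begin{proof}[Proof of Theorem \ref{thm:outliers}]
For large $n$, both $\Lambda_0$ and $\spec(\hSigma)$ lie in $[-C,C]$. Their elements
outside $\supp(\mu_0)_\delta$ therefore lie in the compact set
\[
\cX=\{x\in[-C,C]:\dist(x,S)\ge\delta/2\}.
\]
The function $\det K_*$ has finitely many zeros in $\cX$. Center disjoint closed
discs in $\C\setminus S$ at these zeros, small enough to contain no other zero. Let
$\Lambda_\delta$ and $\hLambda_\delta$ consist of the zeros of $\det K$ and of
$\det\hK$ in these discs. By uniform convergence, for large $n$ neither determinant
vanishes on the rest of $\cX$, so this pair is admissible. By Hurwitz's theorem, for
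large $n$ the number of zeros of each determinant in a disc equals the multiplicity
of its center, and these zeros converge to the center. Hence
$\ordereddist(\Lambda_\delta,\hLambda_\delta)\to0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:eigenvectors}]
If an analytic matrix function has a $d$-dimensional kernel at a point, then its
determinant vanishes there to order at least $d$. So $\dim\ker T(\lambda)=1$, and
$\alpha>0$ by Lemma~\ref{lem:master}(c).

Pass to a subsequence along which $\lambda\to\lambda_*$, so that
$\dist(\lambda_*,S)\ge\delta$. For large $n$, $\lambda$ is the only zero of $\det K$
within distance $3\delta/4$ of $\lambda_*$, and it is simple. By Hurwitz's theorem,
$\lambda_*$ is a simple zero of $\det K_*$. Thus $\dim\ker K_*(\lambda_*)=1$. The same
theorem applied to $\det\hK$ shows that $\hl\to\lambda_*$, and in particular
$\hl\notin\spec(W)$ for large $n$.

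The vectors $\hw$ and $w$ of Lemma~\ref{lem:master} are bounded, so along a further
subsequence they converge to some $\hw_*$ and $w_*$. Locally uniform convergence of
analytic functions carries over to their derivatives. Parts (b) and (c) of that
lemma therefore give
\[
\hw_*,w_*\in\ker K_*(\lambda_*),\qquad
\hw_*^\sT K_*'(\lambda_*)\hw_*=1,\qquad
\alpha\to w_*^\sT K_*'(\lambda_*)w_*.
\]
Since $\|w_*\|\ge1$, we have $\hw_*=t\,w_*$ for a real number $t$, and then
$t^2\alpha\to1$. Comparing the second halves of $\hw$ and $w$ yields
$\Gamma\hv-tu\to0$. As $\alpha^{-1/2}\to|t|$, the claim follows.
\end{proof}

\appendix

\section{Proof of the comparison theorem}\label{app:compare}

\begin{proof}[Proof of Theorem \ref{thm:compare}]
Let $\bZ_0$ be block diagonal on $\R^q\otimes\R^N$, with $q$ independent copies of
$\bZ$ as its blocks. Let $\bZ_1=\bZ^{(q)}$ be independent of $\bZ_0$, and set
\[
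H_t=\Id_q\otimes A+\sqrt{1-t}\,\bZ_0+\sqrt t\,\bZ_1,\qquad
\Psi(t)=q^{-1}\E\Tr f(H_t).
\]
Then $\Psi(0)=\Phi_1$ and $\Psi(1)=\Phi_q$. We will show that, for $0<t<1$,
\begin{equation}\label{eq:ode}
|\Psi'(t)|\le\frac C{n\eta^2}\big(\Psi(t)+\eta^{-2}\big).
\end{equation}
Integrating gives $\Phi_1+\eta^{-2}\le e^{C/(n\eta^2)}(\Phi_q+\eta^{-2})$. This implies
the theorem, because $n\eta^2\ge1$.

\medskip
\emph{Step 1: The derivative.}
Write $f(H_t)=g_+^3g_-^3$, where $g_\pm=\eta(H_t\pm i\eta\Id)^{-1}$. These two matrices
commute and are symmetric, and $|g_+|=|g_-|=:|g|\preceq\Id$. The derivative of $g_\pm$
in a direction $E$ is $-\eta^{-1}g_\pm Eg_\pm$. So the second derivative of
$\Tr f(H_t)$ in that direction is a sum of $42$ terms
$\eta^{-2}\Tr(E\phi E\psi)$. In each term, $\phi$ and $\psi$ are nonempty products of
the $g_\pm$, with eight factors between them. Let $\bZ_0',\bZ_1'$ be copies of
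$\bZ_0,\bZ_1$ that are independent of $H_t$. Gaussian integration by parts gives
\begin{equation}\label{eq:interp}
\Psi'(t)=-\frac1{2q\eta^2}\sum_{(\phi,\psi)}
\E\big[\Tr(\bZ_0'\phi\bZ_0'\psi)-\Tr(\bZ_1'\phi\bZ_1'\psi)\big].
\end{equation}

\medskip
\emph{Step 2: Roots of unity.}
Fix one pair $(\phi,\psi)$, and consider the bilinear form
\[
\mathcal B(D,D')=\Tr(D\psi)\Tr(D'\phi)+\Tr(D\phi D'\psi).
\]
Let $e_1,\ldots,e_q$ be the diagonal matrix units of size $q$, and let $\E'$ denote
expectation over $\bZ_0',\bZ_1'$. Applying \eqref{eq:wick} to each block of $\bZ_0'$,
and to $\bZ_1'$, we obtain
\begin{align*}
\E'\Tr(\bZ_0'\phi\bZ_0'\psi)
&=\sum_{r\in\cI}\frac1{n_r}\sum_{a=1}^q
\mathcal B(e_a\otimes D_r,\,e_a\otimes D_{-r}),\\
\E'\Tr(\bZ_1'\phi\bZ_1'\psi)
&=\sum_{r\in\cI}\frac1{qn_r}\,
\mathcal B(\Id_q\otimes D_r,\,\Id_q\otimes D_{-r}).
\end{align*}
Put $\omega=e^{2\pi i/q}$ and $\Omega=\diag(\omega,\omega^2,\ldots,\omega^q)$. Then
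$\sum_ae_a\otimes e_a=q^{-1}\sum_{j=0}^{q-1}\Omega^j\otimes\Omega^{-j}$. When this is
substituted in the first line, the term $j=0$ is exactly the second line. The
expectation in \eqref{eq:interp} therefore equals
\begin{equation}\label{eq:diff}
\sum_{r\in\cI}\frac1{qn_r}\sum_{j=1}^{q-1}
\E\,\mathcal B(\Omega^j\otimes D_r,\,\Omega^{-j}\otimes D_{-r}).
\end{equation}

\medskip
\emph{Step 3: The estimate.}
Fix $r$ and $1\le j\le q-1$, and set $D=\Omega^j\otimes D_r$ and
$D'=\Omega^{-j}\otimes D_{-r}$. Conjugation by a cyclic shift of the coordinates of
$\R^q$ preserves the law of $H_t$, and multiplies $D$ by $\omega^j\ne1$. Hence
\[
\E\Tr(D\psi)=0.
\]
The gradient of $\Tr(D\psi)$ in $H_t$ has Hilbert--Schmidt norm at most
$7\eta^{-1}\|D\|_\HS\le C\eta^{-1}\sqrt{qn}$. The random part of $H_t$ is the image of
a standard Gaussian vector under a linear map of norm at most $Cn^{-1/2}$. So the
Poincar\'e inequality gives $\E|\Tr(D\psi)|^2\le Cq\eta^{-2}$. The same bound holds for
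$\Tr(D'\phi)$, and by Cauchy--Schwarz,
\[
\E\big|\Tr(D\psi)\Tr(D'\phi)\big|\le Cq\eta^{-2}.
\]
For the other term of $\mathcal B$, suppose that $\phi$ has $d$ factors. H\"older's
inequality for Schatten norms, with exponents $8/d$ and $8/(8-d)$, gives
\[
|\Tr(D\phi D'\psi)|\le C\Tr|g|^8\le C\Tr|g|^6=C\Tr f(H_t).
\]
Thus $|\E\,\mathcal B(D,D')|\le Cq(\Psi(t)+\eta^{-2})$, and \eqref{eq:diff} is at most
$Cqn^{-1}(\Psi(t)+\eta^{-2})$ in absolute value. Substituting this in
\eqref{eq:interp} proves \eqref{eq:ode}.
\end{proof}

\end{document}
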